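\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\p{\partial}
\def\om{\omega}
\def\ep{\varepsilon}
\def\E{\mathcal E}
\def\M{\mathcal M}
\newcommand{\step}[1]{\par\vspace{0.5em}\noindent\textbf{#1}\ }

\begin{document}

\title[Threshold and rates for inviscid damping]{A sharp amplitude threshold and decay rates for inviscid damping near Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 35B40, 76B47}
\keywords{Inviscid damping, Couette flow, elliptical vortices, exponential transform}

\begin{abstract}
We consider nonnegative bounded vorticity perturbations of Couette flow for the 2D Euler equations. Guo and Luo proved that the perturbation velocity decays, in the infinite channel and in the plane, when the amplitude is sufficiently small.

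In the channel we prove damping, with a global space-time bound, for all amplitudes below $1/2$. For data with finite second moment we obtain the rate $t^{-1/3+\ep}$ in $L^2$. In the plane we determine the exact threshold: all data with finite second moment and amplitude below $3+2\sqrt2$ damp, whereas a steady elliptical patch exists at this amplitude. Below the threshold, the rescaled vorticity converges to the semicircle law. The threshold comes from a sharp virial inequality for the Biot--Savart law.
\end{abstract}
\maketitle

\section{Introduction}

A vortex that rotates against a surrounding shear is subject to two competing effects. The shear stretches it into a filament, and its own velocity field tends to hold it together. In a domain that is unbounded along the flow, the filament can become arbitrarily long, and the velocity it induces then tends to zero.

Guo and Luo \cite{GL} showed that this produces nonlinear inviscid damping near the Couette flow $(y,0)$ for merely bounded vorticity, provided that the perturbation is nonnegative and small in $L^\infty$. Their theorems leave two questions open. How strong can the vortex be before damping fails? And how fast does the velocity decay in the channel, where their proof is by contradiction? We answer the first question exactly in the plane, and we prove an algebraic rate in the channel.

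The vorticity perturbation $\om$ solves
\begin{equation}\label{eq:euler}
\begin{cases}
\p_t\om+y\p_x\om+u\cdot\nabla\om=0,\\
u=(u^x,u^y)=(-\psi_y,\psi_x),\qquad \Delta\psi=\om,\\
\om|_{t=0}=\om_{in},
\end{cases}
\end{equation}
either on $\R\times[-1,1]$, with $\psi=0$ on the walls, or on $\R^2$. We write $z=(x,y)$. Throughout the paper $\om_{in}\in L^1\cap L^\infty$ is \emph{nonnegative and not identically zero}, $\om(t)$ is the global Yudovich solution, and
\[
A=\|\om_{in}\|_{L^\infty},\qquad M=\|\om_{in}\|_{L^1}
\]
are its conserved amplitude and mass.

\subsection{Algebraic decay in the channel}

\begin{theorem}[{Quantitative damping in $\R\times[-1,1]$}]\label{thm:channel}
Let $\om$ solve \eqref{eq:euler} in the channel, with $A<\frac12$.
\begin{enumerate}
\item \textbf{Space-time bound and damping.} For every $q>4$,
\begin{equation}\label{eq:spacetime}
\int_0^\infty\|u(t)\|_{L^2}^q\,dt\le C(A,q)\,M^{\frac q2+1}.
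\end{equation}
As $t\to\infty$, we have $\|u(t)\|_{L^p}\to0$ for $1<p\le\infty$, and $\sup_{x_0}\int_{|x-x_0|\le1}\om(t)\,dz\to0$.

\item \textbf{Algebraic rate.} Suppose also that $\int x^2\om_{in}\,dz<\infty$. For every $\beta<\frac13$ there is $C=C(\om_{in},\beta)$ such that, for $t\ge1$,
\begin{align}
\|u(t)\|_{L^2}+\Big(\int\Big(y-\frac xt\Big)^2\om(t)\,dz\Big)^{1/2}&\le Ct^{-\beta},\label{eq:rate2}\\
\|u(t)\|_{L^\infty}+\sup_{x_0}\int_{|x-x_0|\le1}\om(t)\,dz&\le Ct^{-\beta/2}.\label{eq:rateinfty}
\end{align}
\end{enumerate}
\end{theorem}

The two limits in part (1), for $A$ below an unspecified small constant, are \cite[Theorem 1.1]{GL}. No decay rate can depend on $A$ and $M$ alone \cite[Remark 3.4]{GL}. The bound \eqref{eq:spacetime} is compatible with this because it is invariant under time translation.

We do not claim that the constants $\frac12$ and $\frac13$ are optimal. Damping in the channel can fail for every $A>2$ (Remark \ref{rmk:two}), and the lower bound in \cite[Theorem 4.4]{GL} shows that \eqref{eq:rate2} cannot hold in general with $\beta>\frac12$.

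\subsection{The exact threshold in the plane}

On $\R^2$ we always assume, as in \cite{GL}, that
\begin{equation}\label{eq:moment}
\int_{\R^2}|z|^2\om_{in}\,dz<\infty .
\end{equation}
Set
\[
A_*=3+2\sqrt2=5.828\ldots
\]

\begin{theorem}[Sharp threshold in $\R^2$]\label{thm:plane}
Let $\om$ solve \eqref{eq:euler} in the plane, with \eqref{eq:moment} and $A<A_*$.
\begin{enumerate}
\item \textbf{Evacuation and damping.} There is $C=C(\om_{in})$ such that, for $t\ge10$,
\begin{equation}\label{eq:planedecay}
\|u(t)\|_{L^\infty}^2+\sup_{x_0}\int_{|x-x_0|\le\sqrt t}\om(t)\,dz\le C\Big(\frac{\log\log t}{\log t}\Big)^{1/2}.
\end{equation}
In particular, $\|u(t)\|_{L^p}\to0$ for $2<p\le\infty$.

\item \textbf{Exact dispersion.} As $t\to\infty$,
\begin{equation}\label{eq:dispersion}
\begin{aligned}
\int y^2\om(t)\,dz&=\frac{M^2}{2\pi}\log t+O(\log\log t),\\
\int x^2\om(t)\,dz&=\Big(\frac{M^2}{2\pi}+o(1)\Big)t^2\log t.
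\end{aligned}
\end{equation}
\end{enumerate}
The condition $A<A_*$ is optimal. For every $A\ge A_*$ and $M>0$ there is a steady elliptical patch of amplitude $A$ and mass $M$.
\end{theorem}

Damping was previously known for $A\le\frac18$, and lower bounds of the orders in \eqref{eq:dispersion} were known for small $A$ \cite[Theorems 1.3 and 5.4]{GL}. The steady patches are the classical ones of Moore and Saffman \cite{MS}. Theorem \ref{thm:plane} says that the critical amplitude of this explicit family is also critical among all nonnegative vorticity distributions with finite second moment.

We also identify the asymptotic shape of the filament. It depends on the data only through $M$.

\begin{theorem}[Semicircle law]\label{thm:semicircle}
Assume \eqref{eq:moment} and $A<A_*$, and let $\varrho(t)=(\frac M{2\pi}\log t)^{1/2}$. For every bounded continuous $g:\R^2\to\R$,
\[
\lim_{t\to\infty}\frac1M\int_{\R^2}g\Big(\frac x{t\varrho(t)},\frac y{\varrho(t)}\Big)\om(t,z)\,dz
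=\frac1{2\pi}\int_{-2}^2g(a,a)\sqrt{4-a^2}\,da .
\]
\end{theorem}

\subsection{Background}

\subsubsection*{Phase mixing}
In periodic geometries, nonlinear damping holds for Gevrey perturbations \cite{BM,IJ,MZ}. See \cite{HIZ} for recent work on perturbations supported up to the boundary. At lower regularity there are instabilities \cite{DM} and nearby steady states \cite{LZ}.

\subsubsection*{Unbounded domains}
Local decay of Yudovich perturbations of shears without interior stagnation was proved in \cite{GL2}. Small steady vortices of negative sign exist near Couette flow in the channel \cite{GLQ}, and negative perturbations never damp in the plane \cite[Theorem 1.5]{GL}. The sign assumption therefore cannot be dropped. For positive perturbations, the results of \cite{GL} are the strongest that we know of.

\subsubsection*{Vortices in adverse shear}
Kida \cite{Kida} solved the dynamics of a uniform elliptical patch in a linear flow, including the regime of unlimited elongation. Nonuniform vortices are first eroded and may then break. This process has been studied experimentally and by approximate theories \cite{PTL,LDC}, and the experiments single out the ratio of the shear to the maximal vorticity as the controlling parameter. Ellipses also appear as minimizers of anisotropic logarithmic energies \cite{CMMRSV}. Our variational problem is different, since it has a density constraint and no logarithmic term.

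\subsection{Virial inequalities and interaction functionals}

\subsubsection*{The infinite channel}
The functional of \cite{GL} follows one observer at a time. We use instead the two-point functional
\[
\M=\frac12\iint H(x-x')(y-y')\,\om(z)\om(z')\,dz\,dz',
\]
where $H$ is bounded and increasing. It is modeled on the interaction Morawetz functionals for Schr\"odinger equations \cite{CKSTT,PV}. The horizontal velocity is absorbed by a symmetrized form of the splitting in \cite[Proposition 3.3]{GL}. The vertical velocity contributes a positive term, which is discarded in \cite{GL}. Keeping it gives $\M'\gtrsim\|u\|_{L^2}^q$. A pseudo-conformal identity, of the kind used in kinetic theory \cite{Per}, turns this into a rate.

\subsubsection*{The whole plane}
The threshold comes from the inequality
\begin{equation}\label{eq:introvirial}
\frac1{4\pi}\iint\frac{(y-y')^2-(x-x')^2}{|z-z'|^2}\,\om(z)\om(z')\,dz\,dz'\le\frac{\|\om\|_{L^\infty}}{A_*}\int y^2\om\,dz .
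\end{equation}
Its proof uses the kernel in the exponent of the exponential transform of Carey and Pincus \cite{CP}. The idea of combining positive definiteness of the powers of this kernel with a $\bar\p$ identity comes from the work of Gustafsson and Putinar \cite{GP1,GP2}. We have not found \eqref{eq:introvirial} in the literature.

Applied to the whole solution, \eqref{eq:introvirial} only shows that some of the vorticity spreads. We therefore apply it in every vertical strip of width $\sqrt T$, inside $\M$. The resulting estimate bounds the time-weighted functional $\mathcal F$ of \cite{GL} from above, without any monotonicity of $\mathcal F$. The passage from this bound to evacuation follows \cite{GL}. Finally, in the time $\log t$, the distribution of $x/t$ approximately solves the mean-field equation of Dyson's Brownian motion \cite{RS}, which leads to the semicircle law.

\subsection{Organization}
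\begin{itemize}
\item Section \ref{sec:prelim} contains the kernel estimates and the interaction identity.
\item Section \ref{sec:channel} proves Theorem \ref{thm:channel}.
\item Section \ref{sec:virial} proves \eqref{eq:introvirial} and exhibits the steady ellipses.
\item Section \ref{sec:plane} proves Theorems \ref{thm:plane} and \ref{thm:semicircle}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}

We write $d\mu=\om(t,z)\,dz$ and $d\mu'=\om(t,z')\,dz'$, and in double integrals
\[
\xi=x-x',\qquad\eta=y-y'.
\]
The symbol $\lesssim$ denotes inequality up to a constant independent of time. We set $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\log_+=\max\{\log,0\}$. In either domain, $G$ is the Green function, so that $\psi(z)=\int G(z,z')\,d\mu'$.

We use the following standard facts from the Yudovich theory, all recalled in \cite{GL}. The velocity is bounded and continuous, and $\mu$ is transported by the area-preserving flow of $(y,0)+u$. All time derivatives below are computed along this flow. The Hamiltonian
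\begin{equation}\label{eq:ham}
\mathcal H=\int y^2d\mu-\iint G(z,z')\,d\mu\,d\mu'
\end{equation}
is conserved. In the plane, $\|u\|_{L^\infty}\lesssim(AM)^{1/2}$ and $u$ is bounded in $L^p$ for $p>2$. In the channel, $\|u\|_{L^1}\lesssim M$, $\|u\|_{C^\gamma}\lesssim_\gamma A$ for $0<\gamma<1$, and
\begin{equation}\label{eq:energy}
\|u\|_{L^2}^2=\int|\psi|\,d\mu,\qquad\frac d{dt}\|u\|_{L^2}^2=-2\int yu^y\,d\mu .
\end{equation}

\subsection{The Green function of the channel}

Let $\kappa=\pi/2$, and put
\[
D_1=\cosh\kappa\xi-\cos\kappa\eta,\qquad D_2=\cosh\kappa\xi+\cos\kappa(y+y').
\]
Then $G=\frac1{4\pi}\log(D_1/D_2)$. Define
\begin{gather*}
\Theta=1-\frac{D_1}{D_2}=\frac{2\cos\kappa y\,\cos\kappa y'}{D_2},\\
k_1=\frac{\sin\kappa\eta}{4D_1},\qquad k_2=\frac{\sin\kappa(y+y')}{4D_2},\qquad k_3=\frac{1-\cos\kappa\eta}{D_1}.
\end{gather*}
Both $\Theta$ and $k_3$ take values in $[0,1]$, and
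\begin{equation}\label{eq:gradG}
\p_yG=\frac{k_1+k_2}2,\qquad\p_xG=\frac{\sinh\kappa\xi}{8D_1}\,\Theta .
\end{equation}
Under $z\leftrightarrow z'$, the kernels $k_1$ and $\p_xG$ are antisymmetric, while $k_2$, $k_3$ and $\Theta$ are symmetric.

\begin{lemma}\label{lem:kernel}
The following hold with universal constants.
\begin{enumerate}
\item For $j=1,2$, we have $\int_\R|k_j|\,d\xi\le1$ and $|k_j|\le(4\sinh\kappa|\xi|)^{-1}$.
\item $\int_\R e^{|\xi|}k_3\,d\xi\lesssim|\eta|$.
\item $\xi\,\p_xG\ge\frac1{16}(1+|\xi|)(1-k_3)\Theta\ge0$.
\item $\Theta\lesssim e^{-\kappa|\xi|}$ and $|G|\lesssim\Theta\,(1+\log_+|z-z'|^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\vartheta<\pi$ we have
\[
\int_\R\frac{\sin\vartheta}{\cosh s-\cos\vartheta}\,ds=2(\pi-\vartheta),\qquad\cos\vartheta+\sin\vartheta\,\sinh|s|\le\cosh s .
\]
These give (1). For (2), use $k_3\lesssim\eta^2/(\xi^2+\eta^2)$ when $|\xi|\le1$ and $k_3\lesssim\eta^2e^{-\kappa|\xi|}$ when $|\xi|\ge1$, and recall that $\kappa>1$ and $|\eta|\le2$. For (3), note that $1-k_3=(\cosh\kappa\xi-1)/D_1$ and
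\[
\frac{\xi\sinh\kappa\xi}{\cosh\kappa\xi-1}=|\xi|\coth\frac{\kappa|\xi|}2\ge\max\Big\{|\xi|,\frac2\kappa\Big\}\ge\frac{1+|\xi|}2 .
\]
The first bound in (4) follows from $\Theta\le\min\{1,2/(\cosh\kappa\xi-1)\}$. For the second, $4\pi|G|=-\log(1-\Theta)$ and $-(1-\Theta)\log(1-\Theta)\le\Theta$ give $4\pi|G|\le\Theta(1+4\pi|G|)$. On the right we use $4\pi|G|\le\log(1+2/D_1)$ and $D_1\gtrsim|z-z'|^2$.
\end{proof}

\subsection{The Green function of the plane}

Here $G=\frac1{2\pi}\log|z-z'|$. We use the nonnegative symmetric form
\[
\E(f,g)=\frac1{4\pi}\iint\frac{(f(z)-f(z'))(g(z)-g(z'))}{|z-z'|^2}\,d\mu\,d\mu' .
\]
Symmetrizing the Biot--Savart integral gives, for $f\in L^1(\mu)$,
\begin{equation}\label{eq:sym}
\int f\psi_x\,d\mu=\E(x,f),\qquad\int f\psi_y\,d\mu=\E(y,f).
\end{equation}
We set $B_x[\om]=\E(x,x)$ and $B_y[\om]=\E(y,y)$. Then
\begin{equation}\label{eq:trace}
B_x[\om]+B_y[\om]=\frac1{4\pi}\|\om\|_{L^1}^2 .
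\end{equation}

\subsection{The interaction identity}

Let $\chi\ge0$ be an even, bounded, integrable function on $\R$, and let $\chi_X(x)=\chi(x-X)$. In either domain, define
\begin{gather*}
H(\xi)=\int_0^\xi(\chi*\chi)(s)\,ds,\qquad P(x)=\int H(x-x')\,d\mu',\\
\M(t)=\frac12\iint H(\xi)\,\eta\,d\mu\,d\mu'.
\end{gather*}
The function $H$ is odd, bounded and $C^1$. The local mass, mean height and vertical moment are
\[
m_X=\int\chi_X\,d\mu,\qquad c_X=\frac1{m_X}\int y\chi_X\,d\mu,\qquad I_X=\int(y-c_X)^2\chi_X\,d\mu,
\]
with $c_X=0$ if $m_X=0$. Since $\chi$ is even,
\begin{equation}\label{eq:factor}
H'(x-x')=\int_\R\chi_X(x)\chi_X(x')\,dX,\qquad P'(x)=\int_\R m_X\chi_X(x)\,dX .
\end{equation}

\begin{lemma}\label{lem:identity}
Along a solution of \eqref{eq:euler},
\begin{equation}\label{eq:identity}
\M'=\int_\R m_X\Big(I_X-\int(y-c_X)\chi_X\psi_y\,d\mu\Big)dX+\mathcal N,
\end{equation}
where $\mathcal N=\frac12\iint(P(x)-P(x'))\,\p_xG\,d\mu\,d\mu'$.
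\end{lemma}

\begin{proof}
Along trajectories, $\dot x=f:=y-\psi_y$ and $\dot y=\psi_x$. Hence
\[
\M'=\frac12\iint H'(\xi)\,\eta\,(f(z)-f(z'))\,d\mu\,d\mu'+\int P\psi_x\,d\mu .
\]
The last term equals $\mathcal N$ because $\p_xG$ is antisymmetric. In the first term, insert \eqref{eq:factor} and use
\[
\frac12\iint\chi_X(x)\chi_X(x')\,\eta\,(f(z)-f(z'))\,d\mu\,d\mu'=m_X\int(y-c_X)f\chi_X\,d\mu .\qedhere
\]
\end{proof}

\section{Quantitative damping in the infinite channel}\label{sec:channel}

\subsection{The interaction estimate}

Assume $A<\frac12$. By dominated convergence,
\[
\ep_\alpha:=\int_\R\frac{e^{\alpha|\xi|}-1}{4\sinh\kappa|\xi|}\,d\xi\longrightarrow0\qquad\text{as }\alpha\to0 .
\]
Fix $\alpha=\alpha(A)\in(0,1]$ such that $2A(1+\ep_\alpha)<1$. In this section $\chi(x)=e^{-\alpha|x|}$. The following estimate is proved in Section \ref{sec:proofprop}.

\begin{proposition}[Interaction estimate]\label{prop:channel}
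For every $q>4$,
\[
\|u(t)\|_{L^2}^q\le C(A,q)\,M^{\frac q2-1}\M'(t).
\]
\end{proposition}

\subsection{Proof of the decay estimates}

\begin{proof}[Proof of Theorem \ref{thm:channel}]
We first treat general Yudovich data.

\step{Step 1: The space-time bound and damping.}
Since $|\M|\le\|H\|_{L^\infty}M^2$, integrating Proposition \ref{prop:channel} gives \eqref{eq:spacetime}. By \eqref{eq:energy}, $\|u\|_{L^2}^2$ is uniformly Lipschitz in time, so it tends to zero.

The circulation around a rectangle, and interpolation with the uniform $C^\gamma$ bound, give
\begin{equation}\label{eq:interp}
\sup_{x_0}\int_{|x-x_0|\le1}\om\,dz\le8\|u\|_{L^\infty}\lesssim_\gamma\|u\|_{L^2}^{\gamma/(1+\gamma)},\qquad0<\gamma<1 .
\end{equation}
Together with the uniform $L^1$ bound on $u$, this proves part (1).

\step{Step 2: A pseudo-conformal identity.}
Now suppose $\int x^2\om_{in}\,dz<\infty$, and let constants depend on $\om_{in}$ and $q$. Define
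\[
F(t)=\int(x-ty)^2d\mu+t^2\|u\|_{L^2}^2,\qquad Z(t)=1+\int_0^t\|u(s)\|_{L^2}\,ds .
\]
Along trajectories, $\frac d{dt}(x-ty)=u^x-tu^y$. With \eqref{eq:energy}, this yields
\[
F'=2\int(x-ty)u^x\,d\mu+2t\|u\|_{L^2}^2-2t\int xu^y\,d\mu .
\]
By Lemma \ref{lem:kernel}(3), $\int xu^y\,d\mu=\frac12\iint\xi\,\p_xG\,d\mu\,d\mu'\ge0$. Since $A\le1$ and $t\|u\|_{L^2}\le\sqrt F$, we get $F'\le4\sqrt F\,\|u\|_{L^2}$. Therefore
\begin{equation}\label{eq:FZ}
\sqrt{F(t)}\lesssim Z(t).
\end{equation}

\step{Step 3: A time-weighted interaction estimate.}
Let $Q(\xi)=\int_0^\xi H(s)\,ds$ and $\mathcal Q(t)=\frac12\iint Q(\xi)\,d\mu\,d\mu'$. Then $\mathcal Q'=\M+\int Pu^x\,d\mu$, and $P$ is bounded. Hence
\[
t\M'=(t\M-\mathcal Q)'+O(\|u\|_{L^2}).
\]
On the other hand,
\[
t\M-\mathcal Q=\int P(x)(ty-x)\,d\mu+\frac12\iint\big(\xi H(\xi)-Q(\xi)\big)\,d\mu\,d\mu' .
\]
The function $\xi H(\xi)-Q(\xi)=\int_0^\xi sH'(s)\,ds$ is bounded, so $|t\M-\mathcal Q|\lesssim1+\sqrt F$. Proposition \ref{prop:channel} and \eqref{eq:FZ} now give
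\begin{equation}\label{eq:weighted}
\int_0^Tt\,\|u\|_{L^2}^q\,dt\lesssim\int_0^Tt\M'\,dt\lesssim Z(T).
\end{equation}

\step{Step 4: The rate.}
For $T\ge1$, H\"older's inequality and \eqref{eq:weighted} give
\[
Z(T)\le1+\Big(\int_0^Tt\|u\|_{L^2}^q\,dt\Big)^{\frac1q}\Big(\int_0^Tt^{-\frac1{q-1}}\,dt\Big)^{\frac{q-1}q}\lesssim Z(T)^{\frac1q}\,T^{\frac{q-2}q}.
\]
Thus $Z(T)\lesssim T^{1-\frac1{q-1}}$, and \eqref{eq:FZ} gives $\sqrt{F(T)}/T\lesssim T^{-\frac1{q-1}}$. Since $q>4$ is arbitrary, this is \eqref{eq:rate2}. Taking $q$ close to $4$, and $\gamma$ close to $1$ in \eqref{eq:interp}, gives \eqref{eq:rateinfty}.
\end{proof}

\begin{remark}\label{rmk:two}
Let $A>2$ and $\om_{in}=A\mathbf 1_{\{|x|\le R\}}$. Since $\int G(z,z')\,dz'=\frac12(y^2-1)$ and $G$ decays exponentially, $\|u(0)\|_{L^2}^2=\frac43A^2R+O(1)$ as $R\to\infty$. As in \cite[Theorem 1.2]{GL}, conservation of $\mathcal H$ gives
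\[
\|u(t)\|_{L^2}^2\ge\mathcal H-M=\tfrac43A(A-2)R+O(1).
\]
For large $R$ this solution does not damp.
\end{remark}

\subsection{Proof of the interaction estimate}\label{sec:proofprop}

\begin{proof}[Proof of Proposition \ref{prop:channel}]
Constants in this proof depend only on $A$ and $q$. We use repeatedly that
\begin{equation}\label{eq:slow}
e^{-\alpha|\xi|}\chi_X(x)\le\chi_X(x')\le e^{\alpha|\xi|}\chi_X(x).
\end{equation}

\step{Step 1: The horizontal velocity.}
Fix $X$, and write $r=y-c_X$ and $r'=y'-c_X$. We use \eqref{eq:gradG} and exchange $z$ and $z'$ on the set $\{|r'|>|r|\}$. This gives
\begin{multline*}
\int r\chi_X\psi_y\,d\mu=\frac12\iint_{|r'|\le|r|}\Big[\big(r\chi_X(x)-r'\chi_X(x')\big)k_1\\
+\big(r\chi_X(x)+r'\chi_X(x')\big)k_2\Big]\,d\mu\,d\mu' .
\end{multline*}
On the domain of integration, $|r-r'|+|r+r'|=2|r|$ and
\[
|r\chi_X(x)\pm r'\chi_X(x')|\le\chi_X(x)\big(|r\pm r'|+(e^{\alpha|\xi|}-1)|r|\big).
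\]
We bound $\om(z')$ by $A$ and integrate in $x'$ using Lemma \ref{lem:kernel}(1). The result is at most $2A(1+\ep_\alpha)|r|\chi_X(x)$. Since $y'$ ranges over a set of length at most $2|r|$,
\[
\Big|\int r\chi_X\psi_y\,d\mu\Big|\le2A(1+\ep_\alpha)I_X .
\]
By Lemma \ref{lem:identity}, with $\delta=1-2A(1+\ep_\alpha)>0$,
\begin{equation}\label{eq:ch1}
\M'\ge\delta\int_\R m_XI_X\,dX+\mathcal N .
\end{equation}

\step{Step 2: The vertical velocity.}
By \eqref{eq:factor} and \eqref{eq:slow}, $P'(s)\ge e^{-|s-x|}P'(x)$. Hence
\[
\frac{P(x)-P(x')}\xi\ge\frac{1-e^{-|\xi|}}{|\xi|}P'(x)\ge\frac{P'(x)}{1+|\xi|}.
\]
Lemma \ref{lem:kernel}(3) then gives
\begin{equation}\label{eq:ch2}
\mathcal N\ge\frac1{32}\iint P'(x)(1-k_3)\Theta\,d\mu\,d\mu' .
\end{equation}

\step{Step 3: Removing the factor $1-k_3$.}
We exchange variables as in Step 1. On $\{|r'|\le|r|\}$ we have $|\eta|\le2|r|$, so Lemma \ref{lem:kernel}(2) gives
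\[
\iint\chi_X(x)k_3\,d\mu\,d\mu'\le2\iint_{|r'|\le|r|}\chi_X(x)e^{|\xi|}k_3\,d\mu\,d\mu'\lesssim I_X .
\]
Multiplying by $m_X$ and integrating in $X$, we obtain
\begin{equation}\label{eq:ch3}
\iint P'(x)k_3\,d\mu\,d\mu'\lesssim\int_\R m_XI_X\,dX .
\end{equation}
Let $\theta(z)=\int\Theta(z,z')\,d\mu'$. We have $H'(\xi)=(\alpha^{-1}+|\xi|)e^{-\alpha|\xi|}\ge e^{-|\xi|}$, so $\theta(z)\lesssim P'(x)$ by Lemma \ref{lem:kernel}(4). Since $\Theta\le(1-k_3)\Theta+k_3$, the bounds \eqref{eq:ch1}, \eqref{eq:ch2} and \eqref{eq:ch3} imply
\begin{equation}\label{eq:ch4}
\int\theta^2\,d\mu\lesssim\iint P'(x)\Theta\,d\mu\,d\mu'\lesssim\M' .
\end{equation}

\step{Step 4: The kinetic energy.}
Put $\ep=1-4/q\in(0,1)$. By Lemma \ref{lem:kernel}(4) and H\"older's inequality for the measure $\Theta\,d\mu'$,
\[
|\psi(z)|\lesssim\theta(z)^{1-\ep}\Big(\int\big(1+\log_+|z-z'|^{-1}\big)^{1/\ep}\,\Theta\,d\mu'\Big)^\ep\lesssim\theta(z)^{4/q}.
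\]
Using \eqref{eq:energy}, H\"older's inequality and \eqref{eq:ch4}, we conclude that
\[
\|u\|_{L^2}^q\le M^{\frac q2-1}\int|\psi|^{q/2}\,d\mu\lesssim M^{\frac q2-1}\M' .\qedhere
\]
\end{proof}

\section{A sharp virial inequality in the whole plane}\label{sec:virial}

The estimates of this section involve no time evolution.

\subsection{The inequality}

\begin{theorem}[Sharp virial inequality]\label{thm:virial}
Let $\om\in L^1(\R^2)$ satisfy $0\le\om\le A$. Let $c\in\R$, and suppose that $I=\int(y-c)^2d\mu$ is finite. Then
\begin{equation}\label{eq:master}
B_y(B_x+B_y)\le A\,I\,B_x .
\end{equation}
Moreover,
\begin{equation}\label{eq:virial}
B_y-B_x\le\frac A{A_*}I,\qquad B_y\le AI,\qquad\int\psi_y^2\,d\mu\le AB_y .
\end{equation}
\end{theorem}

The bound $\om\le A$ enters only through the following lemma, which is proved in Section \ref{sec:quartic}.

\begin{lemma}\label{lem:quartic}
If $0\le\om\le A$ has compact support, then
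\[
\E(\psi_x,\psi_x)+\E(\psi_y,\psi_y)\le\frac A2\int|\nabla\psi|^2\,d\mu .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:virial}]
We may assume that $\om\not\equiv0$, so that $B_x,B_y>0$. We may also assume compact support. Indeed, for the truncations $\om\mathbf 1_{\{|z|<R\}}$, the quantities $B_x$, $B_y$ and $I$ converge monotonically, and $\psi_y$ converges pointwise, so Fatou's lemma applies to $\int\psi_y^2\,d\mu$.

Identify $\R^2$ with $\C$. Then $\psi_x-i\psi_y=\frac1{2\pi}\int(z-z')^{-1}d\mu'$. We integrate the identity
\[
\frac1{(z_1-z_2)(z_1-z_3)}+\frac1{(z_2-z_3)(z_2-z_1)}+\frac1{(z_3-z_1)(z_3-z_2)}=0
\]
against $\mu\otimes\mu\otimes\mu$, each term being absolutely integrable. Such symmetrizations of the Cauchy kernel are classical; see \cite{MV}. We get $\int(\psi_x-i\psi_y)^2\,d\mu=0$, and hence
\[
J:=\int\psi_x^2\,d\mu=\int\psi_y^2\,d\mu .
\]
By \eqref{eq:sym}, $J=\E(x,\psi_x)=\E(y,\psi_y)$. The Cauchy--Schwarz inequality for $\E$ and Lemma \ref{lem:quartic} give
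\[
\frac{J^2}{B_x}+\frac{J^2}{B_y}\le\E(\psi_x,\psi_x)+\E(\psi_y,\psi_y)\le AJ .
\]
Thus $J\le AB_xB_y/(B_x+B_y)$, which contains the last bound in \eqref{eq:virial}. By \eqref{eq:sym} again, $B_y=\int(y-c)\psi_y\,d\mu$, so $B_y^2\le IJ$. Combining the two estimates proves \eqref{eq:master}, and hence $B_y\le AI$.

Finally, let $r=B_x/B_y$. The first bound in \eqref{eq:virial} is trivial if $r\ge1$. If $r<1$, then \eqref{eq:master} gives $B_y-B_x\le AI\,r(1-r)/(1+r)$. Since $1/A_*=3-2\sqrt2$, we have
\begin{equation}\label{eq:r}
\frac1{A_*}-\frac{r(1-r)}{1+r}=\frac{(r-\sqrt2+1)^2}{1+r}\ge0,
\end{equation}
and the bound follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:quartic}}\label{sec:quartic}

\begin{proof}
Let $\sigma$ be Lebesgue measure on $\C$ divided by $\pi$. Define
\[
h(z)=\int\frac{\om(\zeta)}{z-\zeta}\,d\sigma(\zeta)=2(\psi_x-i\psi_y),\qquad
L(z,w)=\int\frac{\om(\zeta)\,d\sigma(\zeta)}{(z-\zeta)(\bar w-\bar\zeta)}\quad(z\ne w).
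\]
Note that $L(w,z)=\overline{L(z,w)}$. Constants in this proof may depend on $\om$ and on the exponent $n$ below.

\step{Step 1: Size of the kernel.}
Let $L_*(z,w)=\int\om(\zeta)|z-\zeta|^{-1}|w-\zeta|^{-1}d\sigma(\zeta)$, so that $|L|\le L_*$. We claim that
\begin{equation}\label{eq:Llog}
L_*(z,w)\le2A\log_+\frac1{|z-w|}+C .
\end{equation}
Put $d=|z-w|$. The function $z\mapsto\int\om(\zeta)|z-\zeta|^{-1}d\sigma(\zeta)$ is bounded, which settles the case $d\ge1$. Let $d<1$. The region $|\zeta-z|\le2d$ contributes $O(1)$ by scaling, and the region $|\zeta-z|\ge2$ contributes $O(1)$ because $\om\in L^1$. The remaining region contributes at most
\[
2A\int_{2d}^2\frac{d\rho}{\rho-d}\le2A\log\frac2d .
\]
This proves \eqref{eq:Llog}. Since $\om$ has compact support, we also have $L_*\lesssim\langle z\rangle^{-1}\langle w\rangle^{-1}$ outside a bounded subset of $\C^2$. Consequently $L_*^n$ is locally integrable on $\C^2$ for every $n\ge1$, and integrable for $n\ge3$.

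\step{Step 2: Positivity.}
For bounded real functions $f$ and $g$, set
\[
[f,g]_n=\frac1{n!}\iint f(z)g(w)L(z,w)^n\,d\sigma(z)\,d\sigma(w).
\]
When $n\le2$ we require $f$ and $g$ to have compact support. By Step 1, Fubini's theorem applies and gives
\begin{equation}\label{eq:positive}
[f,f]_n=\frac1{n!}\int_{\C^n}\bigg|\int\frac{f(z)\,d\sigma(z)}{(z-\zeta_1)\cdots(z-\zeta_n)}\bigg|^2\prod_{j=1}^n\om(\zeta_j)\,d\sigma(\zeta_j)\ge0 .
\end{equation}
Let $a_n=[\om,\om]_n\ge0$. For $f=\om$, the inner integral equals $-h(\zeta_1)$ when $n=1$. By partial fractions, it equals $-(h(\zeta_1)-h(\zeta_2))/(\zeta_1-\zeta_2)$ when $n=2$. Therefore
\[
a_1=\frac4\pi\int|\nabla\psi|^2\,d\mu,\qquad a_2=\frac8\pi\big(\E(\psi_x,\psi_x)+\E(\psi_y,\psi_y)\big).
\]
The lemma is the statement that $a_2\le Aa_1$.

\step{Step 3: Lowering the exponent.}
Fix $w$. The function $L(\cdot,w)$ is the Cauchy transform of the integrable function $\om(\zeta)/(\bar w-\bar\zeta)$, which is bounded away from $w$. So it belongs to $W^{1,p}_{loc}(\C\setminus\{w\})$ for all $p<\infty$, and $\p_{\bar z}L=\om(z)/(\bar w-\bar z)$. Hence, for $n\ge2$,
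\[
\p_{\bar z}\big[(\bar z-\bar w)L^n\big]=L^n-n\,\om(z)L^{n-1}.
\]
Integrate over $\{|z|<R,\ |z-w|>\ep\}$ with respect to $\sigma$. By \eqref{eq:Llog}, the inner boundary term is $O(\ep^2|\log\ep|^n)$. The outer boundary term is the mean of $z(\bar z-\bar w)L^n$ over the circle $|z|=R$.

On that circle, $L=\overline{h(w)}/z+O(R^{-2})$. The mean is therefore $O(1/R)$ if $n\ge3$. The same is true if $n=2$, because $\bar z/z$ has mean zero. Thus, for $n\ge2$ and locally uniformly in $w$,
\begin{equation}\label{eq:lower}
\lim_{R\to\infty}\int_{|z|<R}L^n\,d\sigma(z)=n\int\om(z)L^{n-1}\,d\sigma(z).
\end{equation}
By conjugation, the same identity holds in the variable $w$.

Let $n\ge3$. One application of \eqref{eq:lower} gives $[1,\om]_n=[\om,1]_n=a_{n-1}$. Applying it first in $z$ and then in $w$ gives
\[
[1,1]_n=\lim_{R\to\infty}\frac1{(n-1)!}\int\om(z)\int_{|w|<R}L^{n-1}\,d\sigma(w)\,d\sigma(z)=a_{n-2}.
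\]

\step{Step 4: Convexity.}
Fix $\lambda>A$. By Step 3, and by \eqref{eq:positive} with $f=\lambda-\om$,
\[
\lambda^2a_{n-2}-2\lambda a_{n-1}+a_n\ge0\qquad(n\ge3).
\]
So the sequence $b_n=\lambda^{-n}a_n$, $n\ge1$, is convex. It is also bounded. Indeed, \eqref{eq:Llog} and $2A/\lambda<2$ give
\[
0\le b_n\le\iint\om(z)\om(w)\,e^{L_*(z,w)/\lambda}\,d\sigma(z)\,d\sigma(w)<\infty,
\]
and the integral does not depend on $n$. A bounded convex sequence is nonincreasing. Hence $a_2\le\lambda a_1$, and we let $\lambda\downarrow A$.
\end{proof}

\subsection{Steady ellipses}\label{sec:ellipse}

We recall the solutions of \cite{MS}. Let $\om=A\mathbf 1_E$, where $E=\{x^2/a^2+y^2/b^2<1\}$, and let $r=a/b$. Kirchhoff's formula states that, on $\overline E$,
\[
\psi_x=\frac A{1+r}\,x,\qquad\psi_y=\frac{Ar}{1+r}\,y .
\]
With $c=0$, we find from \eqref{eq:sym} that $B_y=\frac{Ar}{1+r}I$ and $B_x=rB_y$. So equality holds in \eqref{eq:master}.

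The total velocity $(y-\psi_y,\psi_x)$ is orthogonal to the normal $(x/a^2,y/b^2)$ on $\p E$ exactly when
\[
\frac{r(1-r)}{1+r}=\frac1A .
\]
In that case the patch is a steady solution of \eqref{eq:euler}. By \eqref{eq:r}, the left side takes every value in $(0,1/A_*]$ as $r$ ranges over $(0,\sqrt2-1]$. The size of $E$ is arbitrary. This proves the last assertion of Theorem \ref{thm:plane}.

\section{Damping below the threshold in the whole plane}\label{sec:plane}

In this section $A<A_*$, the moment condition \eqref{eq:moment} holds, and constants may depend on $\om_{in}$. We abbreviate $B_y(t)=B_y[\om(t)]$.

\subsection{Moment bounds}

By Jensen's inequality, for every $\rho>0$,
\begin{equation}\label{eq:jensen}
\iint\log_+\frac{|z-z'|}\rho\,d\mu\,d\mu'\le\frac{M^2}2\log\Big(1+\frac2{M\rho^2}\int|z|^2d\mu\Big).
\end{equation}
The next bounds are from \cite[Section 5.1]{GL} and need no smallness.

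\begin{lemma}\label{lem:moments}
For $t\ge0$, we have $\int y^2d\mu\lesssim\log(2+t)$ and $\int x^2d\mu\lesssim\langle t\rangle^2\log(2+t)$.
\end{lemma}

\begin{proof}
Since $u$ is bounded, a trajectory starting at $z_0$ satisfies $|z(t)|\lesssim\langle t\rangle^2\langle z_0\rangle$. Hence $\int|z|^2d\mu\lesssim\langle t\rangle^4$. Conservation of \eqref{eq:ham}, and \eqref{eq:jensen} with $\rho=1$, give the first bound. The second follows by integrating $\dot x=y+u^x$ and using Minkowski's inequality.
\end{proof}

\subsection{A localized virial estimate}

The assumption $A<A_*$ is used only in the following proposition.

\begin{proposition}\label{prop:plane}
For $T\ge2$, we have $\int_0^TB_y(t)\,dt\lesssim T^{3/4}(\log T)^{1/4}$. In particular,
\begin{equation}\label{eq:Bint}
\int_1^\infty B_y(t)\,\frac{dt}t<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell=\sqrt T$ and $\chi=\mathbf 1_{[-\ell/2,\ell/2]}$. Then
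\[
H'(\xi)=(\ell-|\xi|)_+,\qquad|H|\le\ell^2/2,\qquad\int_\R m_X\,dX=\ell M .
\]
Put
\[
\om_X=\chi_X\om,\qquad\mathcal D=\int_\R m_XI_X\,dX,\qquad W=\iint|\eta|\,d\mu\,d\mu' .
\]
By Lemma \ref{lem:moments}, $W\lesssim\sqrt{\log T}$ and $|\M|\lesssim T\sqrt{\log T}$ on $[0,T]$.

\step{Step 1: The vertical velocity.}
Since $\chi_X$ is the indicator of an interval, \eqref{eq:factor} gives
\[
(P(x)-P(x'))\,\xi\ge\xi^2\int_\R m_X\chi_X(x)\chi_X(x')\,dX .
\]
Hence $\mathcal N\ge\int_\R m_XB_x[\om_X]\,dX$.

\step{Step 2: The horizontal velocity.}
We split $\psi_y$ into the parts generated by $\om_X$ and by $\om-\om_X$. By \eqref{eq:sym} applied to $\om_X$,
\[
m_X\int(y-c_X)\chi_X\psi_y\,d\mu=m_XB_y[\om_X]+e_X,
\]
where, with $d\mu''=\om(t,z'')\,dz''$,
\[
e_X=\frac1{2\pi}\iiint\chi_X(x)\chi_X(x')\big(1-\chi_X(x'')\big)\,\eta\,\frac{y-y''}{|z-z''|^2}\,d\mu\,d\mu'\,d\mu'' .
\]
We have $\int_\R\chi_X(x)(1-\chi_X(x''))\,dX\le|x-x''|$ and $2|x-x''||y-y''|\le|z-z''|^2$. It follows that $\int_\R|e_X|\,dX\le MW/(4\pi)$.

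\step{Step 3: The sharp inequality in each strip.}
We combine Steps 1 and 2 with Lemma \ref{lem:identity}, and apply Theorem \ref{thm:virial} to $\om_X$ with $c=c_X$:
\[
\M'\ge\int_\R m_X\big(I_X-B_y[\om_X]+B_x[\om_X]\big)\,dX-\frac{MW}{4\pi}
\ge\Big(1-\frac A{A_*}\Big)\mathcal D-\frac{MW}{4\pi}.
\]
Integrating in time gives
\begin{equation}\label{eq:Dint}
\int_0^T\mathcal D\,dt\lesssim T\sqrt{\log T}.
\end{equation}

\step{Step 4: Summing over the strips.}
Since $\ell-H'(\xi)\le|\xi|$, identity \eqref{eq:factor} gives
\[
\ell B_y[\om]\le\int_\R B_y[\om_X]\,dX+\frac W{8\pi}.
\]
By \eqref{eq:virial} and \eqref{eq:trace}, $B_y[\om_X]^2\le AI_X\,m_X^2/(4\pi)$. The Cauchy--Schwarz inequality in $X$ then gives $\int B_y[\om_X]\,dX\lesssim(\ell\mathcal D)^{1/2}$. Therefore
\[
B_y(t)\lesssim\ell^{-1/2}\mathcal D^{1/2}+\ell^{-1}W .
\]
By \eqref{eq:Dint} and the Cauchy--Schwarz inequality in time,
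\[
\int_0^TB_y\,dt\lesssim T^{3/4}(\log T)^{1/4}+(T\log T)^{1/2}.
\]
This is the first claim. Summing over dyadic time intervals gives \eqref{eq:Bint}.
\end{proof}

\subsection{Evacuation, damping and dispersion}

For $t\ge1$, write $v=x/t$ and set
\[
K(t)=\int(y-v)^2\,d\mu,\qquad\mathcal F(t)=K(t)-\frac1{2\pi}\iint\log\frac{|z-z'|}t\,d\mu\,d\mu' .
\]
The functional $\mathcal F$ and identity \eqref{eq:Fprime} below are due to Guo and Luo \cite[Section 5.2]{GL}.

\begin{lemma}\label{lem:budget}
For $t\ge1$,
\begin{equation}\label{eq:budget}
K(t)+\int_1^tK(s)\,\frac{ds}s+\iint\Big|\log\frac{|z-z'|}t\Big|\,d\mu\,d\mu'\lesssim\log\log(10+t).
\end{equation}
\end{lemma}

\begin{proof}
Along trajectories,
\begin{equation}\label{eq:vdot}
t\dot v=y-v-\psi_y,\qquad\dot y=\psi_x .
\end{equation}
By \eqref{eq:sym},
\begin{align*}
tK'&=-2K+2t\,\E(x,y-v)+2\,\E(y,y-v)\\
&=-2K+\Big(2t-\frac2t\Big)\E(x,y)-2B_x+2B_y .
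\end{align*}
Conservation of $\mathcal H$ gives
\[
\frac d{dt}\,\frac1{2\pi}\iint\log|z-z'|\,d\mu\,d\mu'=\frac d{dt}\int y^2d\mu=2\,\E(x,y).
\]
Since $M^2/(2\pi)=2B_x+2B_y$, we obtain
\begin{equation}\label{eq:Fprime}
t\mathcal F'=-2K+4B_y-\frac2t\,\E(x,y).
\end{equation}
Here $|\E(x,y)|\le M^2/(8\pi)$. Thus \eqref{eq:Bint} gives $\mathcal F(t)+2\int_1^tK\,ds/s\le C$, that is,
\begin{multline*}
K(t)+2\int_1^tK\,\frac{ds}s+\frac1{2\pi}\iint\log_+\frac t{|z-z'|}\,d\mu\,d\mu'\\
\le C+\frac1{2\pi}\iint\log_+\frac{|z-z'|}t\,d\mu\,d\mu' .
\end{multline*}
By Lemma \ref{lem:moments}, and \eqref{eq:jensen} with $\rho=t$, the last integral is $O(\log\log(10+t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $t\ge10$. The square $S=\{|x-x_0|\le\sqrt t,\ |y|\le\sqrt t\}$ has diameter less than $3\sqrt t$. Restricting the double integral in \eqref{eq:budget} to $S\times S$ gives
\[
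\mu(S)^2\log(\sqrt t/3)\lesssim\log\log t,
\]
uniformly in $x_0$. By Lemma \ref{lem:moments}, $\mu\{|y|>\sqrt t\}\lesssim t^{-1}\log t$. This proves the strip estimate in \eqref{eq:planedecay}.

Splitting the Biot--Savart integral at distance $\sqrt t$ gives
\[
|u(t,z)|\lesssim\big(A\,\mu\{z':|z-z'|\le\sqrt t\}\big)^{1/2}+Mt^{-1/2}.
\]
This completes the proof of \eqref{eq:planedecay}. Decay in $L^p$ follows by interpolation with the uniform bound in $L^{p_0}$, where $2<p_0<p$.

Next, by \eqref{eq:ham},
\[
\int y^2d\mu=\mathcal H+\frac{M^2}{2\pi}\log t+\frac1{2\pi}\iint\log\frac{|z-z'|}t\,d\mu\,d\mu' .
\]
So \eqref{eq:budget} gives the first formula in \eqref{eq:dispersion}. The second follows because $\|x/t-y\|_{L^2(\mu)}^2=K(t)=o(\log t)$. Optimality was shown in Section \ref{sec:ellipse}.
\end{proof}

\subsection{The asymptotic profile}

\begin{proof}[Proof of Theorem \ref{thm:semicircle}]
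Let $C_b^2$ be the space of $C^2$ functions on $\R$ that are bounded together with their first two derivatives. For $f\in C_b^2$, put
\[
Df(a,b)=\frac{f'(a)-f'(b)}{a-b},\qquad Df(a,a)=f''(a).
\]
This function is continuous and bounded by $\|f''\|_{L^\infty}$.

\step{Step 1: An approximate closed equation.}
For $\varphi\in C_b^2$, define
\[
\Gamma(t)=\int\big[\varphi(v)+\varphi'(v)(y-v)\big]\,d\mu .
\]
By \eqref{eq:vdot},
\[
t\Gamma'=\int\varphi''(v)(y-v-\psi_y)(y-v)\,d\mu+t\int\varphi'(v)\psi_x\,d\mu .
\]
By the last bound in \eqref{eq:virial}, the first term is $O(\|\varphi''\|_{L^\infty}(K+B_y))$. By \eqref{eq:sym}, with $v'=x'/t$, the second term equals
\[
\frac1{4\pi}\iint D\varphi(v,v')\Big(1-\frac{\eta^2}{|z-z'|^2}\Big)d\mu\,d\mu' .
\]
Consequently,
\begin{equation}\label{eq:closed}
t\Gamma'=\frac1{4\pi}\iint D\varphi(v,v')\,d\mu\,d\mu'+O\big(\|\varphi''\|_{L^\infty}(K+B_y)\big).
\end{equation}

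\step{Step 2: Rescaling and compactness.}
Let $T$ be large. For $s\in[0,1]$, let $\nu_s^T$ be the law of $v/\varrho(T)$ under $\mu/M$ at time $t=T^s$. By Lemma \ref{lem:moments}, these probability measures have uniformly bounded second moments. Also $\nu_0^T\to\delta_0$ weakly as $T\to\infty$.

Fix $f\in C_b^2$ and take $\varphi=f(\cdot/\varrho(T))$. We integrate \eqref{eq:closed} against $dt/(Mt)$ over $[1,T^s]$. Using $\varrho(T)^2=\frac M{2\pi}\log T$, \eqref{eq:Bint} and \eqref{eq:budget}, we find, uniformly in $s$,
\begin{equation}\label{eq:dyson}
\int f\,d\nu_s^T-\int f\,d\nu_0^T=\frac12\int_0^s\iint Df\,d\nu_r^T\,d\nu_r^T\,dr+O_f\bigg(\Big(\frac{\log\log T}{\log T}\Big)^{1/2}\bigg).
\end{equation}

Take any sequence $T_n\to\infty$. By tightness and a diagonal argument, along a subsequence $\nu_s^{T_n}$ converges weakly for every rational $s$. By \eqref{eq:dyson}, the functions $s\mapsto\int f\,d\nu_s^{T_n}$ are uniformly Lipschitz up to errors tending to zero. Together with tightness, this shows that $\nu_s^{T_n}$ converges weakly to a probability measure $\nu_s$ for every $s\in[0,1]$. By dominated convergence,
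\begin{equation}\label{eq:limit}
\int f\,d\nu_s=f(0)+\frac12\int_0^s\iint Df\,d\nu_r\,d\nu_r\,dr .
\end{equation}

\step{Step 3: Identification of the limit.}
We use the standard Stieltjes transform argument; see \cite{RS}. For $\operatorname{Im}\zeta>0$, let $U(s,\zeta)=\int(\zeta-a)^{-1}d\nu_s(a)$. Taking $f(a)=(\zeta-a)^{-1}$ in \eqref{eq:limit} shows that $U$ is $C^1$ and
\[
\p_sU+U\p_\zeta U=0,\qquad U(0,\zeta)=1/\zeta .
\]
If $\operatorname{Im}\zeta_0>1$, then $\zeta_s=\zeta_0+s/\zeta_0$ stays in the upper half-plane for $s\in[0,1]$. The function $e(s)=U(s,\zeta_s)-1/\zeta_0$ satisfies $e'=-\p_\zeta U(s,\zeta_s)\,e$ and $e(0)=0$, so it vanishes. Thus $U(1,\zeta_0+1/\zeta_0)=1/\zeta_0$.

The Stieltjes transform of $\frac1{2\pi}\sqrt{4-a^2}\,\mathbf 1_{[-2,2]}\,da$ satisfies the same identity. By analytic continuation and Stieltjes inversion, $\nu_1$ is this measure. Since the sequence $T_n$ was arbitrary, $\nu_1^T\to\nu_1$ weakly as $T\to\infty$.

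Finally, $K(T)/\varrho(T)^2\to0$ by \eqref{eq:budget}. Hence $y/\varrho(T)-x/(T\varrho(T))$ tends to zero in $L^2(\mu/M)$. The joint law of the two variables therefore converges to the image of $\nu_1$ under $a\mapsto(a,a)$.
\end{proof}

\end{document}
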